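\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\mbr}{m^{\mathrm{BR}}}
\newcommand{\mbms}{m^{\mathrm{BMS}}}
\newcommand{\mh}{m^{\mathrm{Haar}}}
\newcommand{\dN}{\Delta(N)}
\newcommand{\ba}{\backslash}

\begin{document}

\title[Radon measures and products of Kleinian groups]{A short proof of the Mohammadi--Oh measure classification for products of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\PSL_2(\R)$ or $\PSL_2(\CC)$, let $\Gamma_1<G$ be a cocompact lattice, and let $\Gamma_2<G$ be Zariski dense, geometrically finite and of infinite covolume. Mohammadi and Oh classified the ergodic, conservative, infinite Radon measures on $\Gamma_1\ba G\times\Gamma_2\ba G$ that are invariant under the diagonal action of a horospherical subgroup. Their proof rests on their work on joinings for Kleinian groups. We give a short proof that uses no result of that work and is based on a single shearing estimate.
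\end{abstract}

\maketitle

\section{Introduction}

By Ratner's theorem \cite{Ra3}, a finite ergodic invariant measure for a unipotent flow on a homogeneous space is algebraic. No comparable statement is available for infinite Radon measures. The best understood actions are those of horospherical subgroups; see \cite{Bu,Ro,Wi} in rank one and \cite{CK} in higher rank. Mohammadi and Oh \cite{MO1,MO2} went beyond this case by studying a diagonal action on a product of two rank one quotients. The purpose of this note is to give a short proof of the main results of \cite{MO2}.

\medskip

Throughout, $\F$ is $\R$ or $\CC$, and $G=\PSL_2(\F)$ is regarded as a real group. We fix a cocompact lattice $\Gamma_1<G$ and a Zariski dense, geometrically finite subgroup $\Gamma_2<G$ of infinite covolume. Put
\[
X_i=\Gamma_i\ba G,\qquad Z=X_1\times X_2 .
\]
We write $\Delta(g)=(g,g)$, and $\mh$ for the $G$-invariant probability measure on $X_1$. The following theorem is the model for the classification, although we do not use it.

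\begin{thm}[Benoist--Quint \cite{BQ}]
Up to a scalar, an ergodic $\Delta(G)$-invariant Radon measure on $Z$ is either the product of the Haar measures, or the invariant measure on an orbit $[(g_0,e)]\Delta(G)$ for which $g_0^{-1}\Gamma_1g_0\cap\Gamma_2$ has finite index in $\Gamma_2$.
\end{thm}

Now let $N<G$ be a horospherical subgroup. A $\dN$-invariant measure is \emph{conservative} if, for each set $E$ of positive measure and almost every $z\in E$, the set $\{n\in N:z\Delta(n)\in E\}$ has infinite Haar measure. Let $\mbr=\mbr_{\Gamma_2}$ be the $N$-invariant Burger--Roblin measure on $X_2$. It is ergodic \cite{Bu,Ro,Wi} and infinite \cite{OS}. We prove the following two theorems.

\begin{thm}[Mohammadi--Oh \cite{MO2}]\label{ergg}
The infinite Radon measure $\mh\times\mbr$ is ergodic and conservative for $\dN$.
\end{thm}

\begin{thm}[Mohammadi--Oh \cite{MO2}]\label{main}
Let $\mu$ be an infinite Radon measure on $Z$ that is invariant, ergodic and conservative for $\dN$. After scaling $\mu$ and translating it by an element of $N\times N$, one of the following holds.
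\begin{enumerate}
\item $\mu=\mh\times\mbr$.
\item For some $g_0\in G$, the group $\Gamma_0=g_0^{-1}\Gamma_1g_0\cap\Gamma_2$ has finite index in $\Gamma_2$, and $\mu=\phi_*\mbr_{\Gamma_0}$. Here $\phi([g])=[(g_0g,g)]$ identifies $\Gamma_0\ba G$ with the closed orbit $[(g_0,e)]\Delta(G)$.
\item $\F=\CC$, and $\mu$ is carried by $X_1\times x_2N$ for a closed orbit $x_2N\simeq\R\times\mathbb S^1$. Let $dn$ be the invariant measure on $x_2N$, and let $U<N$ be the one-parameter subgroup containing $\operatorname{Stab}_N(x_2)$. Then either
\begin{enumerate}
\item $\mu=\mh\times dn$, or
\item there are a subgroup $L\simeq\PSL_2(\R)$ with $L\cap N=U$, a compact $L$-orbit $Y\subset X_1$ with invariant probability measure $m_Y$, and $n'\in N$, such that for $\psi\in C_c(Z)$,
\[
\mu(\psi)=\int_{x_2N}\int_Y\psi(yn'n,x_2n)\,dm_Y(y)\,dn .
\]
\end{enumerate}
\end{enumerate}
\end{thm}

The central step of the proof in \cite{MO2} is taken from the joining classification \cite[\S7]{MO1}. That argument uses uniform equidistribution of horospheres, a window theorem deduced from it, and a separate rigidity theorem for equivariant set-valued maps \cite[\S\S3--6]{MO1}. Warren \cite{Wa} extended the method to higher dimensions.

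We replace these steps with Proposition \ref{shear}. Its three applications give finite fibers, equivariance under the diagonal group, and equivariance under the opposite horospherical group. Two observations keep the proof short. First, the divergence of nearby orbits is a polynomial in one variable over $\F$, so its zeros are isolated. It therefore suffices to find one common return time in an annulus, and a crude count does this. Second, for two points at distance $\varepsilon$ along the opposite horosphere, it suffices to follow their orbits for time $\varepsilon^{-1/2}$. On this scale no nonlinear time change is needed.

As in \cite{MO2}, we quote the classification of invariant measures on each factor separately (Theorems \ref{brw} and \ref{ratner}). The other inputs are classical Patterson--Sullivan theory, the ratio ergodic theorem, and the theorems of Hedlund and Howe--Moore.

The shearing method and the order of the three applications go back to Ratner \cite{Ra1,Ra2}. The use of the Bowen--Margulis--Sullivan measure in such arguments is due to Flaminio and Spatzier \cite{FS}. Combining the ratio ergodic theorem with non-concentration of return times is the strategy of \cite{MO1}, and Lemma \ref{window} is a weak substitute for the window theorem there. Excluding compact $\PSL_2(\R)$-orbits by recurrence transverse to $U$ is an idea of \cite{MO2}. Our proof of Theorem \ref{ergg} is the multiplier argument of Furstenberg and Weiss \cite{FW}, and does not depend on Theorem \ref{main}.

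\section{Recurrence and shearing of nearby orbits}

Put
\[
n_t=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
v_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_\lambda=\begin{pmatrix}\lambda^{1/2}&0\\0&\lambda^{-1/2}\end{pmatrix},
\]
where $t\in\F$, and where $\lambda>0$ if $\F=\R$ and $\lambda\in\CC^\times$ if $\F=\CC$. After a conjugation, $N=\{n_t\}$. The full diagonal group $A=\{a_\lambda\}$ is connected, and
\[
n_ta_\lambda=a_\lambda n_{\lambda t},\qquad v_ta_\lambda=a_\lambda v_{t/\lambda}.
\]
Let $B_T=\{t\in\F:|t|\le T\}$, and let $|E|$ denote the Lebesgue measure of $E\subset\F$. Let $\pi:Z\to X_2$ be the projection. For $z\in Z$ we abbreviate $z\Delta(n)$ to $zn$. The image of a measure $\mu$ under right translation by $q$ is written $\mu q$. Elements of $G$ near $e$ are represented by matrices near the identity.

We measure the shear produced by $w\in G$ up to time $T>0$ by
\[
\sh_T(w)=T\,|w_{11}-w_{22}|+T^2|w_{12}| .
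\]
It vanishes exactly when $w\in N$. This section is devoted to the following estimate.

\begin{prop}\label{shear}
Let $\mu$ be a $\dN$-invariant ergodic measure on $Z$ with $\pi_*\mu=\mbr$. Assume that $\mu(n,e)\ne\mu$ for all $n\in N\setminus\{e\}$. Then there are Borel sets $K_1\subset K_2\subset\cdots\subset Z$, whose union contains a $\dN$-invariant conull Borel set, with the following property. Fix $j$, and suppose that
\[
z_i\in K_j,\qquad z_i(w_ih_i,h_i)\in K_j,\qquad w_i\to e,\quad h_i\to e\ \text{ in } G .
\]
\begin{enumerate}
\item If $T_i\to\infty$ and $T_i^2(h_i)_{12}$ is bounded, then $\sh_{T_i}(w_i)\to0$.
\item If all $h_i$ lie in $A$, then for large $i$ we have $w_i\in N$, and $\mu(w_ih_i,h_i)$ is proportional to $\mu$.
\end{enumerate}
\end{prop}

Since $\mu(n,e)$ and $\mu$ have the same projection to $X_2$, the hypothesis implies that they are not even proportional when $n\ne e$.

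We first recall the relevant measures; see \cite{Su,Ro}. The group $G$ acts on the boundary $\partial=\F\cup\{\infty\}$ of hyperbolic space, and we put $g^+=g(\infty)$ and $g^-=g(0)$. Fix a base point $o$ in hyperbolic space. Let $\delta$ be the critical exponent of $\Gamma_2$ and $\nu$ its Patterson--Sullivan measure at $o$. The measure $\nu$ has no atoms, and its support is the limit set $\Lambda$. With $\beta$ the Busemann cocycle, the formula
\[
d\sigma_g(t)=e^{\delta\beta_{(gn_t)^+}(o,\,gn_to)}\,d\nu((gn_t)^+)
\]
defines a nonzero Radon measure on $\F$. It depends only on $x=\Gamma_2g$, and
\begin{equation}\label{scale}
\sigma_{xn_t}(E)=\sigma_x(E+t),\qquad \sigma_{xa_\lambda}(\lambda E)=|\lambda|^\delta\sigma_x(E).
\end{equation}
The lifts to $G$ of $\mbr$ and of the Bowen--Margulis--Sullivan measure $\mbms$ are, respectively,
\begin{equation}\label{prod}
\begin{split}
f&\mapsto\int_{G/N}\int_\F f(gn_t)\,dt\,d\omega(gN),\\
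f&\mapsto\int_{G/N}\int_\F f(gn_t)\,d\sigma_g(t)\,d\omega(gN).
\end{split}
\end{equation}
Here $\omega$ is a $\Gamma_2$-invariant measure on the principal $A$-bundle $G/N\to\partial$, $gN\mapsto g^-$, and it is equivalent to the product of $\nu$ and Haar measure. By \eqref{prod}, the measures $\mbr$ and $\mbms$ have the same $N$-invariant null sets. The measure $\mbms$ is $A$-invariant. By \cite{Su} it is finite, and its image on the unit tangent bundle is ergodic for the geodesic flow. We scale $\omega$ so that $\mbms$ is a probability measure.

\begin{lem}\label{visits}
Let $D\subset X_2$ be a Borel set with $\mbms(D)>1/2$. There is a $\nu\times\nu$-conull set $\mathcal T$ of pairs of distinct points of $\partial$ with the following property. If $(g_1^-,g_1^+)$ and $(g_2^-,g_2^+)$ lie in $\mathcal T$, then
\[
\{a_\lambda:\ |\lambda|\ge1,\ \Gamma_2g_1a_\lambda\in D,\ \Gamma_2g_2a_\lambda\in D\}
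\]
has infinite Haar measure in $A$.
\end{lem}

\begin{proof}
Apply Birkhoff's theorem for the geodesic flow to the average of $1_D$ over $\{a_\lambda:|\lambda|=1\}$. For $\mbms$-a.e.\ $\Gamma_2g$, the proportion of $a\in\{a_\lambda:1\le|\lambda|\le R\}$ with $\Gamma_2ga\in D$ tends to $\mbms(D)$ as $R\to\infty$. This property depends only on $gA$, that is, on $(g^-,g^+)$. By \eqref{prod} it holds for $\nu\times\nu$-a.e.\ pair. Finally, two sets of density greater than $1/2$ meet in a set of positive lower density.
\end{proof}

We also need the shadow lemma. Fix a $\Gamma_2$-invariant family of disjoint horoballs, one at each parabolic fixed point. For $\xi\in\Lambda$ and $s\ge0$, consider the point at distance $s$ from $o$ on the ray towards $\xi$. Put $\chi_\xi(s)=(k-\delta)d$ if this point lies at depth $d$ in the horoball of a cusp of rank $k$, and $\chi_\xi(s)=0$ if it lies in no horoball.

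\begin{thm}[{\cite{Su}, \cite[Theorem 2]{SV}}]\label{shadow}
Uniformly in $\xi\in\Lambda$ and $s\ge0$, spherical balls satisfy
\[
\nu(B(\xi,e^{-s}))\asymp e^{-\delta s+\chi_\xi(s)} .
\]
\end{thm}

Let $\kappa$ be the maximum of $|k-\delta|$ over the ranks $k$ of the cusps, with $\kappa=0$ if there are none. Beardon's inequality $k<2\delta$ (see \cite{Su,SV}) gives $\kappa<\delta$. Call a positive function $f$ on a subinterval of $(0,\infty)$ \emph{regular} if
\[
c^{-1}(T'/T)^{\delta-\kappa}\le f(T')/f(T)\le c\,(T'/T)^{\delta+\kappa}\qquad\text{whenever }T\le T'.
\]
The constant $c$ may change from one occurrence to the next, but it will never depend on the points $\xi$, $g$ or $x$ under consideration. Define
\[
\rho(x)=\frac{\sigma_x(B_1)}{|B_1|},\qquad V_x(T)=\int_{B_T}\rho(xn_t)\,dt .
\]

\begin{lem}\label{growth}
We have $\int\rho\,d\mbr=1$. For $\mbr$-a.e.\ $x$, the function $V_x$ is regular on some interval $[T_x,\infty)$.
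\end{lem}

\begin{proof}
By \eqref{scale}, \eqref{prod} and Fubini's theorem, $\rho\,d\mbr$ is the average of the probability measures $\mbms n_t$ over $t\in B_1$. This proves the first claim.

The function $\chi_\xi$ is $\kappa$-Lipschitz. So Theorem \ref{shadow} shows that $T\mapsto\nu(B(\xi,T))$ is regular on $(0,1]$ for $\xi\in\Lambda$; compare \cite{Fr}. By ergodicity of the geodesic flow, there is a compact set $\Omega\subset G$ such that for $\mbms$-a.e.\ $x_0$ we can write
\[
x_0a_{1/s_i}=\Gamma_2g_i,\qquad s_i\to\infty,\quad g_i\in\Omega,\quad g_i^+\in\Lambda .
\]
For $g\in\Omega$, the maps $t\mapsto(gn_t)^+$ are uniformly bi-Lipschitz on $B_1$, and the density defining $\sigma_g$ is uniformly bounded above and below there. Hence $\sigma_{g_i}(B_T)\asymp\nu(B(g_i^+,T))$ for $T\le1$. By \eqref{scale}, the function $T\mapsto\sigma_{x_0}(B_T)$ is regular on each $(0,s_i]$, and so on $(0,\infty)$.

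By \eqref{prod}, $\mbr$-a.e.\ $x$ lies on the $N$-orbit of such a point $x_0$. Fubini's theorem gives $\sigma_x(B_{T-1})\le V_x(T)\le\sigma_x(B_{T+1})$. Therefore $\sigma_{x_0}(B_{T/2})\le V_x(T)\le\sigma_{x_0}(B_{2T})$ for large $T$, and the second claim follows.
\end{proof}

\begin{thm}[Hopf for $d=1$; Hochman \cite{Ho}]\label{ratio}
Let $(z,t)\mapsto z\cdot t$ be an essentially free, ergodic, measure preserving action of $\R^d$ on a standard $\sigma$-finite space with measure $m$. If $f,f'\in L^1(m)$ and $m(f')\ne0$, then for a.e.\ $z$,
\[
\lim_{T\to\infty}\frac{\int_{|t|\le T}f(z\cdot t)\,dt}{\int_{|t|\le T}f'(z\cdot t)\,dt}=\frac{m(f)}{m(f')} .
\]
\end{thm}

The action of $N$ on $(X_2,\mbr)$ is essentially free, because the countable set of parabolic fixed points is $\nu$-null. For the rest of this section, let $\mu$ be as in Proposition \ref{shear}. Taking $f'=\rho\circ\pi$, we obtain for each $f\in L^1(\mu)$ and a.e.\ $z$ that
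\begin{equation}\label{hopf}
\int_{B_T}f(zn_t)\,dt=(\mu(f)+o(1))\,V_{\pi(z)}(T)\qquad(T\to\infty).
\end{equation}
If $E\subset Z$ is a conull Borel set, then so is
\[
E^*=\{z:zn_t\in E\text{ for a.e.\ }t\},
\]
and $E^*$ is $\dN$-invariant.

\begin{lem}\label{generic}
There is a $\dN$-invariant conull Borel set $Z_1$ with the following property. If $q\in(N\times N)\Delta(A)$ and $Z_1q\cap Z_1\ne\emptyset$, then $\mu q$ is proportional to $\mu$.
\end{lem}

\begin{proof}
By separability, there is a conull Borel set $E$ on which \eqref{hopf} holds for all $f\in C_c(Z)$. Put $Z_1=E^*$. Let $z,zq\in Z_1$ with $q\in(N\times N)\Delta(a_\lambda)$. Since $zn_tq=zqn_{\lambda t}$, we may move $z$ along its orbit and assume that $z,zq\in E$. For $f\in C_c(Z)$ we have
\[
\int_{B_T}f(zn_tq)\,dt=|\lambda|^{-\dim_\R\F}\int_{B_{|\lambda|T}}f(zqn_t)\,dt .
\]
Divide by the same identity for a function $f'\in C_c(Z)$ with $\mu(f')>0$ and $(\mu q)(f')>0$. Letting $T\to\infty$ gives $(\mu q)(f)/(\mu q)(f')=\mu(f)/\mu(f')$.
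\end{proof}

\begin{lem}\label{window}
Let $C\subset Z$ be compact with $\mu(C)>0$. There are an open set $O\supset C$, a number $0<r<1$, and a $\dN$-invariant conull Borel set $Z_2$, such that every $z\in Z_2$ satisfies, for all large $T$,
\begin{equation}\label{win}
|\{t\in B_T:zn_t\in O\setminus C\}|<|\{t\in B_T\setminus B_{rT}:zn_t\in C\}| .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{growth} there are constants $0<r<1/4$ and $c>0$ such that, for a.e.\ $x$ and all large $T$,
\[
V_x(2rT)\le\tfrac12V_x(T/2),\qquad V_x(2T)\le c\,V_x(T/2).
\]
Choose an open set $O\supset C$ with $c\,\mu(O\setminus C)<\frac12\mu(C)$. Apply \eqref{hopf} to $1_C$ and $1_{O\setminus C}$. For $z$ in a conull Borel set $E$ and all large $T$, we get
\[
|\{t\in B_{2T}:zn_t\in O\setminus C\}|<|\{t\in B_{T/2}\setminus B_{2rT}:zn_t\in C\}| .
\]
For fixed $s\in\F$ and large $T$, the set $s+B_T$ is contained in $B_{2T}$, and $s+(B_T\setminus B_{rT})$ contains $B_{T/2}\setminus B_{2rT}$. So every point $zn_s$ with $z\in E$ satisfies \eqref{win} for large $T$. Take $Z_2=E^*$.
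\end{proof}

\begin{proof}[Proof of Proposition \ref{shear}]
Fix a compact set $C\subset Z_1$ of positive measure, and take $O$, $r$, $Z_2$ from Lemma \ref{window}. Let $K_j$ be the set of $z\in Z_1$ that satisfy \eqref{win} for all $T\ge j$. These sets are Borel, as both sides of \eqref{win} are continuous in $T$. Their union contains $Z_1\cap Z_2$.

(1) Suppose that $\sh_{T_i}(w_i)\ge\varepsilon>0$ along a subsequence. Decrease $T_i$ so that $\sh_{T_i}(w_i)=\varepsilon$. We still have $T_i\to\infty$, because $w_i\to e$. Put $\lambda_i=(h_i)_{11}/(h_i)_{22}$, so that $\lambda_i\to1$. For any $g\in G$,
\[
n_{-t}\,g\,n_s=\begin{pmatrix}g_{11}+sg_{12}&g_{12}\\ g_{21}+sg_{22}-tg_{11}-st\,g_{12}&\ g_{22}-tg_{12}\end{pmatrix}.
\]
Hence, along a further subsequence and uniformly for $t\in B_1$,
\[
n_{-T_it}\,w_i\,n_{T_it}\to n_{P(t)},\qquad n_{-T_it}\,h_i\,n_{\lambda_iT_it}\to n_{Q(t)} ,
\]
where $P,Q\in\F[t]$ have degree at most two and vanish at $0$. The absolute values of the coefficients of $P$ add up to $\varepsilon$, so $P\ne0$. Parametrize the two orbits by
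\[
\gamma_i(t)=z_in_{T_it},\qquad \gamma_i'(t)=z_i(w_ih_i,h_i)\,n_{\lambda_iT_it}.
\]
Then $\gamma_i'(t)=\gamma_i(t)\varphi_i(t)$, where $\varphi_i(t)\to(n_{P(t)+Q(t)},n_{Q(t)})$ uniformly on $B_1$.

Let $W$ be a symmetric open neighborhood of the identity in $G\times G$ with $CW\subset O$. Choose $0<\theta<1$ so small that $P$ has no zero in $B_\theta\setminus\{0\}$ and $\varphi_i(B_\theta)\subset W$ for large $i$. Thus, for $t\in B_\theta$, if one of $\gamma_i(t)$ and $\gamma_i'(t)$ lies in $C$, then the other lies in $O$. We claim that for large $i$ the sets
\[
E_i=\{t\in B_\theta\setminus B_{r\theta}:\gamma_i(t)\in C\},\qquad
E_i'=\{t\in B_\theta\setminus B_{r\theta}:\gamma_i'(t)\in C\}
\]
intersect. If they do not, then $\gamma_i(E_i')\subset O\setminus C$, and \eqref{win} at $z_i$ with $T=\theta T_i$ gives $|E_i'|<|E_i|$. In the same way, \eqref{win} at $z_i(w_ih_i,h_i)$ with $T=\theta|\lambda_i|T_i$ gives $|E_i|<|E_i'|$. This is absurd, and the claim follows.

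Pick $t_i\in E_i\cap E_i'$. Along a subsequence, $t_i\to t$ with $r\theta\le|t|\le\theta$, and $\gamma_i(t_i)\to z\in C$. Then $z(n_{P(t)+Q(t)},n_{Q(t)})=\lim\gamma_i'(t_i)$ also lies in $C$. By Lemma \ref{generic} and $\dN$-invariance, $\mu(n_{P(t)},e)$ is proportional to $\mu$. Since $P(t)\ne0$, this contradicts the hypothesis on $\mu$.

(2) Here $(h_i)_{12}=0$, so (1) applies to every sequence $T_i\to\infty$. If infinitely many $w_i$ were outside $N$, we could choose $T_i$ with $\sh_{T_i}(w_i)\ge1$ for those $i$. Thus $w_i\in N$ for large $i$, and Lemma \ref{generic} gives the remaining assertion.
\end{proof}

\section{Proof of Theorems \ref{ergg} and \ref{main}}

We use the following descriptions of invariant measures on the two factors.

\begin{thm}[Burger, Roblin, Winter \cite{Bu,Ro,Wi}]\label{brw}
An ergodic $N$-invariant Radon measure on $X_2$ is either a multiple of $\mbr$ or an invariant measure on a closed $N$-orbit.
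\end{thm}

Given $u=n_\tau\ne e$, put $U=\{n_{s\tau}:s\in\R\}$. If $\F=\CC$, put also $L=a_\tau^{-1}\PSL_2(\R)a_\tau$, so that $L\cap N=U$.

\begin{thm}[Ratner \cite{Ra3}]\label{ratner}
Let $\eta$ be an ergodic $u$-invariant probability measure on $X_1$. Then either $\eta=\mh$, or $\F=\CC$ and $\eta=m_Yn$ for a compact $L$-orbit $Y$ and some $n\in N$.
\end{thm}

This is usually stated for $U$. To pass to $u$, note that $\int_0^1\eta n_{s\tau}\,ds$ is $U$-ergodic, and so is one of the listed measures. These are $u$-ergodic by \cite{HM}, so the average equals $\eta$.

\subsection{Proof of Theorem \ref{main}}
Since $X_1$ is compact, $\pi_*\mu$ is an ergodic $N$-invariant Radon measure. By Theorem \ref{brw} we may assume that it lives on a closed orbit or equals $\mbr$. Write
\[
\mu=\int_{X_2}\mu_x\times\delta_x\;d\pi_*\mu(x),
\]
where $x\mapsto\mu_x$ is a Borel family of probability measures on $X_1$. By uniqueness of disintegration and Fubini's theorem, for a.e.\ $x$ we have $\mu_{xn}n^{-1}=\mu_x$ for a.e.\ $n$. Redefine $\mu_x$ as the essential value of $n\mapsto\mu_{xn}n^{-1}$ when this map is essentially constant, and as $\mh$ otherwise. Then
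\begin{equation}\label{equiv}
\mu_{xn}=\mu_xn\qquad\text{for all }x\in X_2\text{ and }n\in N.
\end{equation}
There are three cases.

\subsubsection{The case of a closed orbit}
Suppose that $\pi_*\mu$ lives on a closed orbit $x_2N$. The discrete group $\operatorname{Stab}_N(x_2)$ is nontrivial because $\mu$ is conservative. It is not cocompact in $N$ because $\mu$ is infinite. Hence $\F=\CC$, the stabilizer is generated by one element $u$, and $x_2N\simeq\R\times\mathbb S^1$. By \eqref{equiv}, the measure $\mu_{x_2}$ is $u$-invariant and determines $\mu$. It is $u$-ergodic, since a $u$-invariant set $E\subset X_1$ is the fiber over $x_2$ of the invariant set $(E\times\{x_2\})\dN$. The two alternatives of Theorem \ref{ratner} now give (3)(a) and (3)(b).

\subsubsection{The case of additional invariance}
Suppose that $\pi_*\mu=\mbr$ and that $\mu(u,e)=\mu$ for some $u=n_\tau\ne e$. We show that (1) holds. Almost every $\mu_x$ is $u$-invariant, so Theorem \ref{ratner} settles the case $\F=\R$.

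Let $\F=\CC$. There are only countably many compact orbits $Y=\Gamma_1gL$. Indeed, the finitely generated subgroup $\Gamma_1\cap gLg^{-1}$ of $\Gamma_1$ determines $gLg^{-1}$, and $L$ has index two in its normalizer. By Theorem \ref{ratner} and the ergodic decomposition of $\mu_x$, it therefore suffices to show that $\mu(YN\times X_2)=0$ for each such $Y$. We will use that, for $n\in N$,
\begin{equation}\label{disj}
Y\cap Yn\ne\emptyset\quad\Longrightarrow\quad n\in U .
\end{equation}
To see this, note that $Y$ and $Yn$ are minimal sets for $U$ by Hedlund's theorem \cite{He}. If they meet, they coincide. Then $n$ normalizes $L$, which forces $n\in U$.

Suppose that $\mu(YN\times X_2)>0$. By ergodicity, the $N$-invariant set $\{x:\mu_x(YN)=1\}$ is conull for $\mbr$, hence for $\mbms$. Put $Y_R=\{yn_s:y\in Y,\ s\in B_R\}$. For large $R$, the set
\[
D=\{x\in X_2:\mu_x(Y_R)>1/2\}
\]
has $\mbms(D)>1/2$. If $x$ and $xn_s$ both lie in $D$, then $Y_R$ meets $Y_Rn_s$ by \eqref{equiv}. By \eqref{disj}, $s$ is then within $2R$ of the line $\R\tau$.

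Let $\mathcal T$ be given by Lemma \ref{visits}. It contains two distinct pairs with the same first entry. These are the endpoints of some $g$ and $gn_t$ with $t\ne0$. Since $gn_ta_\lambda=ga_\lambda n_{\lambda t}$, every $\lambda$ provided by the lemma lies in the set
\[
\{\lambda\in\CC:\ |\lambda|\ge1,\ \operatorname{dist}(\lambda t,\R\tau)\le2R\}.
\]
This part of a strip has finite measure for the Haar measure $|\lambda|^{-2}d\lambda$, which contradicts the lemma.

\subsubsection{The case of no additional invariance}
Suppose finally that $\pi_*\mu=\mbr$ and that $\mu(n,e)\ne\mu$ for all $n\in N\setminus\{e\}$. We obtain (2) by applying Proposition \ref{shear} three times.

\medskip
\noindent\emph{Step 1: finite fibers.}
Each $K_j$ meets each fiber of $\pi$ in a finite set. Otherwise, as $X_1$ is compact, $K_j$ would contain pairs $z_i\ne z_i(w_i,e)$ with $w_i\to e$, and Proposition \ref{shear}(2) would contradict our assumption. So almost every $\mu_x$ is purely atomic. The function $(y,x)\mapsto\mu_x(\{y\})$ is $\dN$-invariant, hence a.e.\ constant. Thus there is $\ell\ge1$ such that almost every $\mu_x$ is the uniform measure on a set $\Phi(x)$ of $\ell$ points.

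By \eqref{equiv} and Proposition \ref{shear}, there is an $N$-invariant conull Borel set $X'\subset X_2$ on which $\Phi$ is defined and $N$-equivariant, and on which $\Phi(x)\times\{x\}\subset\bigcup_jK_j$. It is also conull for $\mbms$. By Lusin's theorem, we can choose an index $j$ and a compact set $D\subset X'$ with $\mbms(D)>1/2$, such that $\Phi|_D$ is continuous for the Hausdorff metric and $\Phi(x)\times\{x\}\subset K_j$ for $x\in D$.

Suppose that $x_i,x_ih_i\in D$, that $h_i\to e$, and that $y_i\in\Phi(x_i)$. By uniform continuity,
\begin{equation}\label{lusin}
y_iw_ih_i\in\Phi(x_ih_i)\qquad\text{for some }w_i\to e .
\end{equation}
Proposition \ref{shear} then applies with $z_i=(y_i,x_i)$.

\medskip
\noindent\emph{Step 2: the diagonal group.}
Consider the group
\[
S=\{(na,a):\ n\in N,\ a\in A,\ \mu(na,a)\text{ is proportional to }\mu\}.
\]
By assumption the projection $S\to A$ is injective, so $S$ is abelian. Let $h_i\to e$ be any sequence in $A$. Since $\mbms$ is $A$-invariant and $\mbms(D)>1/2$, there are $x_i\in D$ with $x_ih_i\in D$. By \eqref{lusin} and Proposition \ref{shear}(2), $h_i$ lies in the image of $S$ for large $i$. The image therefore contains a neighborhood of $e$, and so equals the connected group $A$.

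In particular, $S$ contains $(n_ta_2,a_2)$ for some $t$. As $n_{-2t}(n_ta_2)n_{2t}=a_2$, we may replace $\mu$ by $\mu(n_{2t},e)$ and assume that $\Delta(a_2)\in S$. An element $(na,a)$ commutes with $\Delta(a_2)$ only if $n=e$. Hence $S=\Delta(A)$. The translated measure satisfies the same hypotheses, and from now on $K_j$, $\Phi$ and $X'$ refer to it.

By uniqueness of disintegration, $\Phi(xa)=\Phi(x)a$ for each $a\in A$ and a.e.\ $x$. Thus the map $gN\mapsto\Phi(\Gamma_2g)g^{-1}$ is $\omega$-a.e.\ invariant under each $a\in A$. By Fubini's theorem it agrees a.e.\ with $F(g^-)$, for a Borel map $F$ from $\partial$ to the $\ell$-point subsets of $X_1$. After removing an $N$-invariant null set from $X'$, we have
\begin{equation}\label{bdry}
\Phi(\Gamma_2g)=F(g^-)\,g\qquad\text{whenever }\Gamma_2g\in X' .
\end{equation}
Choose $D\subset X'$ again as in Step 1.

\medskip
\noindent\emph{Step 3: the opposite horospherical group.}
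We show that $F$ is essentially constant. Take $\mathcal T$ from Lemma \ref{visits}. For $\nu\times\nu$-a.e.\ $(\xi,\xi')$ there is $\zeta$ with $(\xi,\zeta),(\xi',\zeta)\in\mathcal T$. These two pairs are the endpoints of some $g$ and $gv_b$, where $b\in\F$. The lemma gives $\lambda_i$ with $|\lambda_i|\to\infty$ such that, with $h_i=v_{b/\lambda_i}$,
\[
x_i:=\Gamma_2ga_{\lambda_i}\in D,\qquad x_ih_i=\Gamma_2gv_ba_{\lambda_i}\in D .
\]
Let $y\in F(\xi)$. Then $y_i=yga_{\lambda_i}\in\Phi(x_i)$, and $\Phi(x_ih_i)=F(\xi')ga_{\lambda_i}h_i$ by \eqref{bdry}. So \eqref{lusin} gives $w_i\to e$ with
\begin{equation}\label{zoom}
yg\,(a_{\lambda_i}w_ia_{\lambda_i}^{-1})\,g^{-1}\in F(\xi').
\end{equation}
Apply Proposition \ref{shear}(1) with $T_i=|\lambda_i|^{1/2}$, for which $T_i^2|(h_i)_{12}|=|b|$. It yields $\lambda_i(w_i)_{12}\to0$. Hence
\[
a_{\lambda_i}w_ia_{\lambda_i}^{-1}=\begin{pmatrix}(w_i)_{11}&\lambda_i(w_i)_{12}\\ \lambda_i^{-1}(w_i)_{21}&(w_i)_{22}\end{pmatrix}\longrightarrow e .
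\]
Passing to the limit in \eqref{zoom} gives $y\in F(\xi')$. Both sets have $\ell$ elements, so $F(\xi)=F(\xi')$.

\medskip

Let $F_0$ be the essential value of $F$. Comparing \eqref{bdry} for $g$ and $\gamma g$ shows that $F_0\gamma=F_0$ for all $\gamma\in\Gamma_2$. Distinct $\Gamma_2$-orbits in $F_0$ give disjoint $\Delta(G)$-orbits of positive $\mu$-measure. By ergodicity, $F_0$ is the orbit of a single point $\Gamma_1g_0$. Its stabilizer $\Gamma_0=g_0^{-1}\Gamma_1g_0\cap\Gamma_2$ has index $\ell$ in $\Gamma_2$.

The map $\phi:\Gamma_0\ba G\to Z$ is injective. It is also proper, because $\pi\circ\phi$ is a finite covering, so its image is closed. It sends the fiber of this covering over $\Gamma_2g$ onto $F_0g\times\{\Gamma_2g\}$. Finally, $\nu$ is also a Patterson--Sullivan measure for $\Gamma_0$, so the lift of $\mbr$ to $\Gamma_0\ba G$ is a multiple of $\mbr_{\Gamma_0}$. The image of this lift under $\phi$ is $\ell\mu$. This is (2), and Theorem \ref{main} is proved. \qed

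\subsection{Proof of Theorem \ref{ergg}}
By Lemma \ref{growth}, $V_x(T)\to\infty$ for a.e.\ $x$. Theorem \ref{ratio} then shows that $\mbr$ is conservative, as is every ergodic measure on $Z$ that projects to it. So we only have to prove that $\mh\times\mbr$ is ergodic.

Let $f$ be the indicator function of a $\dN$-invariant Borel set, and put
\[
f_x=f(\cdot,x)-\mh(f(\cdot,x))\in L^2(X_1).
\]
The function $f_x$ has mean zero, and $f_{xn}$ is its translate by $n$. By the Howe--Moore theorem \cite{HM}, $f_{xn}\to0$ weakly as $n\to\infty$.

Suppose that $f_x\ne0$ on a set of positive measure. By separability, there is $\psi\ne0$ in $L^2(X_1)$ such that $E=\{x:\|f_x-\psi\|<\|\psi\|/2\}$ has positive measure. By conservativity, for a.e.\ $x\in E$ the set of $n$ with $xn\in E$ is unbounded. For these $n$ we have $|\langle f_{xn},\psi\rangle|\ge\|\psi\|^2/2$, a contradiction. Hence $f$ agrees a.e.\ with a function of $x$ alone, and is a.e.\ constant by the ergodicity of $\mbr$. \qed

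\end{document}
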